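\documentclass[11pt]{amsart}
\usepackage[margin=2.55cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amsfonts,amsthm,mathrsfs,amssymb,amsmath}
\usepackage{microtype}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\sC}{\mathscr{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bsigma}{{\boldsymbol{\sigma}}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\esp}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\pth}[1]{\left(#1\right)}

\title{Random Colourings of Sparse Graphs by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hurley and Pirot on the expected number of colours available at a vertex in a uniformly random list-colouring of a locally sparse graph.
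Their proof, like Martinsson's simplification of the triangle-free case, separates the neighbours with short lists from the rest and runs a coupon-collector argument on the latter.
We replace this by one double count, which treats all neighbours alike and gives a bound that is linear in the reciprocals of their list sizes.
The resulting theorem is slightly stronger, and needs no assumption on the maximum degree or on the density of the neighbourhoods.
\end{abstract}

\maketitle

\section{Introduction}

Colouring a sparse graph of degree $\Delta$ with about $\Delta/\ln\Delta$ colours is a problem on which several fields meet the same barrier.
In Combinatorics this number is Molloy's bound for triangle-free graphs \cite{Mol19}, while in Computer Science and Statistical Physics it marks the point where the colourings of a random graph shatter into clusters \cite{AC08}.
Hurley and Pirot \cite{HP23} described the typical colouring of a fixed sparse graph all the way up to this barrier.
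Their work rests on one theorem \cite[Theorem~2.10]{HP23}, recalled below as Theorem~\ref{thm:HP}, and our purpose is to give a simpler proof of it.

We prove a more general statement, which has fewer parameters.
Let $L$ assign a finite list of colours to each vertex of a graph $G$.
For an induced subgraph $H$ of $G$, write $\sC(H)$ for the set of its proper $L$-colourings.
Given $\sigma\in\sC(H)$ and $v\in V(G)$, the number of colours available at $v$ is $\ell_\sigma(v)\coloneqq|L(v)\setminus\sigma(N(v)\cap V(H))|$.
Let $t(v)$ be the number of triangles of $G$ containing $v$.
The Lambert function $W$ is defined on $[0,\infty)$ by $W(z)\e^{W(z)}=z$.
Thus $D/W(D/\ell)=\ell\,\e^{W(D/\ell)}$, and we read this quantity as $\ell$ when $D=0$.

\begin{thm}\label{thm:local}
Let $G$ be any graph, let $\ell>0$, and suppose that every vertex $v$ satisfies
\[
|L(v)|\ge\frac{\deg(v)}{W\pth{\deg(v)/\ell}}+\frac{\deg(v)+2t(v)}{\ell}.
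\]
Then $G$ is $L$-colourable, and $\esp{\ell_\bsigma(v)}\ge\ell$ whenever $v\in V(G)$ and $\bsigma$ is uniform in $\sC(G\setminus v)$.
\end{thm}

For triangle-free graphs, the choice $\ell=(\ln\Delta)^2$ gives Molloy's bound of $(1+o(1))\Delta/\ln\Delta$ colours.
Our only tool is the following inequality, proved in Subsection~\ref{sec:recolouring}.

\begin{lemma}[Recolouring Lemma]\label{lem:recolouring}
Let $F$ be a graph that is colourable from the lists $(A(u))_{u\in V(F)}$, and let $\bsigma$ be a uniformly random proper $A$-colouring of $F$.
For every finite set $K$ of colours and every $w\ge0$,
\[
\e^w\,\esp{|K\setminus\bsigma(V(F))|}\ge(1+w)\pth{|K|-\sum_{u\in V(F)}\frac{\deg_F(u)+1}{|A(u)|}}-|V(F)|.
\]
\end{lemma}

We first deduce the theorem, using the same Rosenfeld-type induction hypothesis \cite{Ros20} as Hurley and Pirot.
The right-hand side of the lemma is linear in the reciprocals $1/|A(u)|$, and the induction hypothesis bounds their expectations directly.

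\begin{proof}[Proof of Theorem~\ref{thm:local}]
We show by induction on $|V(H)|$ that
\begin{equation}\label{eq:induction}
|\sC(H)|\ge\ell\,|\sC(H\setminus v)|
\end{equation}
for every induced subgraph $H$ of $G$ and every $v\in V(H)$.
Put $H'\coloneqq H\setminus v$.
The graph with no vertices has one colouring, so $\sC(H')$ is non-empty by induction.
Let $\bsigma$ be uniform in $\sC(H')$.
Each $\sigma\in\sC(H')$ has $\ell_\sigma(v)$ extensions to $H$, so \eqref{eq:induction} says precisely that $\esp{\ell_\bsigma(v)}\ge\ell$.

Let $F\coloneqq H[N_H(v)]$.
For $u\in V(F)$, let $\bA(u)$ consist of the colours in $L(u)$ that $\bsigma$ does not use on the neighbours of $u$ outside $F$.
Then $|\bA(u)|\ge\ell_\bsigma(u)\ge1$, and
\begin{equation}\label{eq:reciprocal}
\esp{\frac1{|\bA(u)|}}\le\frac1{|\sC(H')|}\sum_{\sigma\in\sC(H')}\frac1{\ell_\sigma(u)}\le\frac{|\sC(H'\setminus u)|}{|\sC(H')|}\le\frac1\ell .
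\end{equation}
Indeed, the extensions of a given colouring of $H'\setminus u$, if there are any, contribute a total of $1$ to the sum, and the last step is the induction hypothesis.

Conditionally on the colours outside $F$, the lists $\bA(u)$ are fixed and $\bsigma$ restricts to a uniformly random proper $\bA$-colouring of $F$.
Apply Lemma~\ref{lem:recolouring} with $K=L(v)$ and take expectations.
By \eqref{eq:reciprocal}, and since $\sum_u(\deg_F(u)+1)\le\deg(v)+2t(v)$, every $w\ge0$ satisfies
\begin{equation}\label{eq:step}
\e^w\,\esp{\ell_\bsigma(v)}\ge(1+w)\,q(v)-\deg_H(v),
\quad\text{where } q(v)\coloneqq|L(v)|-\frac{\deg(v)+2t(v)}{\ell}.
\end{equation}
Take $w=W(\deg(v)/\ell)$.
Then $q(v)\ge\ell\e^w$ by assumption, and $\deg_H(v)\le\deg(v)=w\ell\e^w$.
So the right-hand side of \eqref{eq:step} is at least $\ell\e^w$, as required.
\end{proof}

\subsection{Organisation of Paper}
Section~\ref{sec:context} recalls the theorem of Hurley and Pirot, compares our argument with the earlier ones, and states a bound on the number of colourings.
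In Section~\ref{sec:proofs} we prove the Recolouring Lemma and deduce the results of Section~\ref{sec:context}.
None of the proofs relies on an outside result.

\section{Context and Statement of Results}\label{sec:context}

Graphs are finite and simple, and random objects are printed in bold.
Degrees and neighbourhoods without a subscript are taken in $G$.

\subsection{Local Lists and Sparse Neighbourhoods}

Johansson \cite{Joh96} proved that lists of size $O(\Delta/\ln\Delta)$ suffice to colour a triangle-free graph of maximum degree $\Delta$.
Molloy \cite{Mol19} brought the leading constant down to $1$ by entropy compression, and Bernshteyn \cite{Ber19} recast his argument with the lopsided Local Lemma.
Graphs with few edges in each neighbourhood were treated by Alon, Krivelevich, and Sudakov \cite{AKS99}, by Vu \cite{Vu02}, and by Davies, Kang, Pirot, and Sereni \cite{DKPS20}.
The main theorem of \cite{HP23}, which goes back to the preprint \cite{PH21}, reads as follows.

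\begin{thm}[Hurley, Pirot; 2023]\label{thm:HP}
Suppose that $G$ has maximum degree $\Delta$ and that each $G[N(v)]$ has average degree at most $d$, where $\rho\coloneqq\Delta/(d+1)\ge6$.
Suppose also that $\ell\ge(d+1)(\ln\rho)^3$, and that every vertex $v$ satisfies
\[
|L(v)|\ge\pth{1+\frac2{\ln\rho}}\frac{\deg(v)}{W\pth{\deg(v)/\ell}}.
\]
Then $\esp{\ell_\bsigma(v)}\ge\ell$ whenever $v\in V(G)$ and $\bsigma$ is uniform in $\sC(G\setminus v)$.
\end{thm}

We check in Subsection~\ref{sec:deductions} that this is a special case of Theorem~\ref{thm:local}.
It remains one if we assume only that $\rho\ge\e$ and $\ell\ge(d+1)(\ln\rho)^2$, and replace $2/\ln\rho$ by $1/\ln\rho$.

\subsection{Earlier Proofs}

The proof in \cite{PH21,HP23} calls the list of a neighbour of $v$ \emph{short} if its size is below a threshold that depends on $\rho$ and on the degree of that neighbour in $F$.
It bounds the probability of a short list, and conditions a second time to freeze the neighbours that have one.
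A resampling lemma \cite[Lemma~A.1]{HP23} handles the edges among the other neighbours, and feeds into a coupon-collector lemma \cite[Lemma~A.2]{HP23} that applies Jensen's inequality first over the colours and then over the number of short lists.
The threshold creates two competing errors, which must finally be balanced.
Martinsson \cite{Mar21} simplified this proof by restricting it to the asymptotic bound for triangle-free graphs, keeping both the threshold and the second conditioning.
The independent counting proof of Bernshteyn, Brazelton, Cao, and Kang \cite{BBCK21}, also for triangle-free graphs, uses partial colourings, concentration inequalities, and the Local Lemma.

The present proof has no threshold, and hence no tail bound, second conditioning, or balancing of errors.
Edges inside the neighbourhood need no separate lemma, and averaging over the random lists is just linearity of expectation.

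Several ingredients are borrowed.
The induction \eqref{eq:induction} comes from Rosenfeld's counting method \cite{Ros20}, as applied to this problem by Hurley and Pirot, and \eqref{eq:reciprocal} is a variant of the count behind their tail bound.
Fixing the colours outside a neighbourhood, and the weights $\alpha_x$ below with the bound on their sum, are taken from Molloy \cite{Mol19}.
Seeking a linear local inequality that survives averaging is in the spirit of local occupancy \cite{DKPS20}, and \eqref{eq:switch} is a switching argument of a standard kind.
The step that we believe to be new is the weighted sum \eqref{eq:weighted} over all possible colour classes, which makes \eqref{eq:reciprocal} the only information needed about the lists.

\subsection{Partition Functions}

Hurley and Pirot also extract from their proof a lower bound on the number of colourings \cite[Theorem~2.12]{HP23}; see \cite{BBCK21} for the triangle-free case.
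The shorter proof gives a bound of the same kind.

\begin{corollary}\label{cor:count}
In the setting of Theorem~\ref{thm:local}, with $q(v)$ as in \eqref{eq:step},
\[
|\sC(G)|\ge\prod_{v\in V(G)}q(v)\exp\pth{-\frac{\deg(v)}{2q(v)}}.
\]
\end{corollary}

\section{Technical Results and Proofs}\label{sec:proofs}

\subsection{The Recolouring Lemma}\label{sec:recolouring}

To show that a colour is often unused, we count the ways of removing it from a colouring.

\begin{proof}[Proof of Lemma~\ref{lem:recolouring}]
For $u\in V(F)$, put $a_u\coloneqq|A(u)|\ge1$ and $b_u\coloneqq\max\{0,\,a_u-\deg_F(u)-1\}$.
For $x\in K$, let $U_x\coloneqq\{u\in V(F):x\in A(u)\}$, let $\bS_x\coloneqq\bsigma^{-1}(x)\subseteq U_x$ be the colour class of $x$, and define
\[
\alpha_x\coloneqq\sum_{u\in U_x}\frac1{a_u},
\qquad
\gamma_x\coloneqq\esp{\prod_{u\in\bS_x}\frac{b_u}{a_u}}\in[0,1].
\]

Fix $S\subseteq U_x$, and take any proper colouring in which the class of $x$ is $S$.
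Recolour the vertices of $S$ one by one in a fixed order, each time avoiding $x$ and keeping the colouring proper.
There are at least $b_u$ choices at $u$, so we obtain at least $\prod_{u\in S}b_u$ proper colourings that do not use $x$.
Each of them determines the original colouring, which is recovered by giving $S$ the colour $x$.
Hence
\begin{equation}\label{eq:switch}
\pr{\bS_x=S}\prod_{u\in S}b_u\le\pr{\bS_x=\varnothing}.
\end{equation}
Divide by $\prod_{u\in S}a_u$ and sum over all $S\subseteq U_x$ to get
\begin{equation}\label{eq:weighted}
\gamma_x\le\pr{\bS_x=\varnothing}\prod_{u\in U_x}\pth{1+\frac1{a_u}}\le\pr{\bS_x=\varnothing}\,\e^{\alpha_x}.
\end{equation}
Since $\e^z\ge1+z$ for all real $z$, it follows that
\[
\e^w\,\pr{\bS_x=\varnothing}\ge\gamma_x\e^{w-\alpha_x}\ge\gamma_x(1+w-\alpha_x)\ge(1+w)\gamma_x-\alpha_x .
\]

Now sum over $x\in K$.
The left-hand side becomes $\e^w\,\esp{|K\setminus\bsigma(V(F))|}$.
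Each vertex $u$ lies in at most $a_u$ of the sets $U_x$, so $\sum_{x\in K}\alpha_x\le|V(F)|$.
Finally, the classes $\bS_x$ are disjoint, and $1-\prod_iz_i\le\sum_i(1-z_i)$ for numbers $z_i\in[0,1]$, so
\[
|K|-\sum_{x\in K}\gamma_x\le\esp{\sum_{x\in K}\sum_{u\in\bS_x}\pth{1-\frac{b_u}{a_u}}}\le\sum_{u\in V(F)}\frac{\deg_F(u)+1}{a_u}.
\qedhere
\]
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:HP} and Corollary~\ref{cor:count}}\label{sec:deductions}

\begin{proof}[Proof of Theorem~\ref{thm:HP}]
We have $\ln\rho\ge1$ and $\ell\ge(d+1)(\ln\rho)^2\ge d+1$.
Thus every vertex $v$ satisfies $\deg(v)/\ell\le\rho\le\rho\ln\rho$, which gives $W(\deg(v)/\ell)\le\ln\rho$.
The graph $G[N(v)]$ has $t(v)$ edges, so $2t(v)\le d\deg(v)$.
Therefore
\[
\frac{\deg(v)+2t(v)}{\ell}\le\frac{(d+1)\deg(v)}{\ell}\le\frac{\deg(v)}{(\ln\rho)^2}\le\frac1{\ln\rho}\cdot\frac{\deg(v)}{W\pth{\deg(v)/\ell}},
\]
and Theorem~\ref{thm:local} applies.
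\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
Note that $q(v)\ge\ell>0$.
Taking $w=\deg_H(v)/q(v)$ in \eqref{eq:step} gives
\[
|\sC(H)|\ge q(v)\,\e^{-\deg_H(v)/q(v)}\,|\sC(H\setminus v)|.
\]
As in \cite{HP23}, add the vertices of $G$ in non-decreasing order of $q(v)$ and multiply these inequalities.
An edge $uv$ is counted only at its later endpoint, where it lowers the exponent by
$\min\{1/q(u),1/q(v)\}\le\frac1{2q(u)}+\frac1{2q(v)}$.
Summing over the edges gives the stated bound.
\end{proof}

\end{document}
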